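\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{slashed}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Interference-Free Simulations of Sterile Neutrino Oscillations with Arbitrary Crossing Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that generates collider events of any number $n$ of nearly degenerate sterile neutrinos with arbitrary crossing widths, using unmodified event generators. We prove that in the narrow-width limit the overlapping resonances are equivalent to at most $n$ Breit-Wigner samples which do not interfere with each other. Their residue matrices have norm at most 2, even where the complex mass matrix cannot be diagonalized and the existing algorithm is undefined. The number of samples is the smallest possible, and the flight distance keeps its full correlation with the kinematics. We also derive bounds on the same-sign and opposite-sign dilepton rates which hold for every $n$, and show that they are complete for the charge-summed rates of two flavors.
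\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The see-saw mechanism \cite{seesaw} can be tested at colliders if an approximate lepton number symmetry protects the light neutrino masses \cite{lowscale}. The sterile neutrinos are then nearly degenerate, and they oscillate between production and decay. The usual observable is the ratio $R_{ll}$ of lepton number violating (LNV) to lepton number conserving (LNC) dilepton events. For one pseudo-Dirac pair with splitting $\Delta$ and a common width $\Gamma$, it is $\Delta^2/(2\Gamma^2+\Delta^2)$ \cite{Anamiati,DKK}.

Several methods exist to simulate these oscillations. Ref.~\cite{pSPSS} patches the event generator for one pair, and this approach has been extended to wave-packet damping \cite{damping}. Ref.~\cite{Tastet} multiplies the rate of a single Majorana neutrino by an oscillation factor, for any number of states with diagonal widths. Ref.~\cite{gNWA} adds interference terms to the narrow-width approximation. Systems of three nearly degenerate states are studied in Refs.~\cite{three,Fortin}.

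States with common decay channels also have off-diagonal, or crossing, widths \cite{Pilaftsis,Bray,Cacciapaglia}. Wang, Qiu and Tang \cite{WQT} showed how to include them without patching the generator. They diagonalize the complex mass matrix $H=M-i\Gamma/2$ by a complex orthogonal matrix $V$, absorb $V$ into the couplings, and let the generator interfere the poles. This has three limitations.
\begin{itemize}
\item At an exceptional point, where $H$ has a Jordan block \cite{Pilaftsis,CUQ}, $V$ does not exist. Nearby, the rate is a difference of arbitrarily large terms. We will see that the benchmark $R_{\rm DM/SM}=1$ of Ref.~\cite{WQT} is such a point at leading order.
\item Narrow resonances are handled by multiplying the splitting and the widths by one common factor, which cannot remove a hierarchy among them.
\item The flight distance is worked out for one pseudo-Dirac pair, with both vertices tagged by lepton charges.
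\end{itemize}

In this paper we remove all three limitations by orthogonalizing the resonances instead of diagonalizing them. The main result is Eq.~(\ref{main}). We keep from Ref.~\cite{WQT} the idea of absorbing a complex matrix into the Majorana couplings. Our orthogonal functions are those of Takenaka and Malmquist \cite{TM}, and the associated matrix recursion is known from the solution of Lyapunov equations \cite{LiWhite}. To our knowledge they have not been used for event generation.

We also determine which dilepton rates such systems can produce. Interference is known to generate CP asymmetries \cite{Bray,Fortin} and to suppress either LNV or LNC channels \cite{Abada}. The inequalities (\ref{boundA})--(\ref{boundC}) limit these effects for any number of states. We have not found them in the literature.

Like Ref.~\cite{WQT}, we consider resonant production and coherent propagation. All our results are analytic, and we have not run an event generator.

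\section{The Reference Model}

After the standard diagonalization of the tree-level mass matrix, we have $n$ Majorana fields $\mathcal N_i$ with a diagonal mass matrix $\mathcal M$, whose entries are close to a common value $m$. To first order in the active-sterile mixing $\Theta$,
\begin{equation}
\mathcal L\supset \frac12\overline{\mathcal N}_i(i\slashed\partial-\mathcal M)_{ij}\mathcal N_j
+\left(\Theta_{\alpha i}\overline{J}_\alpha\mathcal N_i+{\rm h.c.}\right)
+\phi\,\overline\chi\,(y_i+iy_{5i}\gamma^5)\mathcal N_i .
\label{Lag}
\end{equation}
Here $J_\alpha$ collects the standard model (SM) operators $W\ell_\alpha$, $Z\nu_\alpha$ and $h\nu_\alpha$, and carries one unit of the lepton flavor $\alpha$. The real scalar $\phi$ and the Majorana fermion $\chi$ form a dark sector with real couplings $y_i,y_{5i}$. We allow several copies of $\chi$.

At leading order in the lepton number violating masses, the model of Ref.~\cite{WQT} has $n=2$ and $\Theta_{\mu}=\theta(1,-i)/\sqrt2$. The general algorithm below does not depend on the form of the interactions in (\ref{Lag}).

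\section{The First Step, Resummation of the Self-Energy Diagrams}

Let $w=\sqrt{p^2}$, and write the self-energy as
\begin{equation}
\Sigma=\slashed p\,(\Sigma_V+\Sigma_A\gamma^5)+\Sigma_S+\Sigma_P\gamma^5 .
\end{equation}
The coefficients are $n\times n$ matrices depending on $w$. The Majorana condition makes $\Sigma_V$ and $\Sigma_S$ symmetric (see Ref.~\cite{Kniehl} for an all-order treatment). Throughout, $\|\cdot\|$ is the operator norm. We assume that $m\Sigma_{V,A}$ and $\Sigma_{S,P}$ have norm at most $\varsigma\ll m$ near $w=m$, and that their derivatives are $O(\varsigma/m)$. This excludes a threshold inside the resonance region.

The projectors $\Lambda^\pm=(1\pm\slashed p/w)/2$ satisfy $\gamma^5\Lambda^\pm=\Lambda^\mp\gamma^5$. In a basis $(u,\gamma^5u)$ with $\slashed pu=wu$, the inverse propagator for either spin is therefore
\begin{equation}
\slashed p-\mathcal M-\Sigma=
\begin{pmatrix}
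w-\mathcal M-w\Sigma_V-\Sigma_S & -w\Sigma_A-\Sigma_P\\
w\Sigma_A-\Sigma_P & -w-\mathcal M+w\Sigma_V-\Sigma_S
\end{pmatrix}.
\end{equation}
The lower diagonal block is close to $-2m$. By the Schur complement formula, the upper diagonal block of the inverse is $[w-H-E(w)]^{-1}$, where
\begin{equation}
H=\mathcal M+m\Sigma_V(m)+\Sigma_S(m),\qquad
\|E(w)\|=O\!\left(\frac{\varsigma\,(\varsigma+|w-m|)}{m}\right).
\label{Edef}
\end{equation}
The other blocks are nonresonant or suppressed by $\varsigma/m$. The $\gamma^5$ terms enter $E$ only quadratically, which confirms their omission in Ref.~\cite{WQT}. We drop $E$ now and bound its effect in Sec.~\ref{accuracy}.

Since $H$ is symmetric, $H=M-i\Gamma/2$ with $M$ and $\Gamma$ real symmetric. By the optical theorem, $x^\dagger\Gamma x$ is the decay rate of the normalized state $x$, so $\Gamma\ge0$. An eigenvector of $H$ with a real eigenvalue obeys $\Gamma x=0$. It describes a stable particle that decouples from the others, and we remove it. All eigenvalues then lie in the lower half plane.

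An amplitude with one resonant sterile line takes the form
\begin{equation}
\mathcal A^h(\Phi,w)=\tr\left[A^h G(w)\right],\qquad G(w)=(w-H)^{-1}.
\label{amp}
\end{equation}
Here $h$ labels the external helicities, and $\Phi$ denotes the phase-space variables other than $w$. The entry $A^h_{ij}$ is the production vertex of $\mathcal N_i$ joined by $\Lambda^+$ to the decay vertex of $\mathcal N_j$, so it contains all spin correlations. In the narrow-width limit, $A^h$ and the phase-space measure are evaluated at $w=m$.

\section{The Second Step, Orthogonalization of the Resonances}

\subsection{The Decomposition}

Let $\lambda_k=m_k-i\gamma_k/2$, $k=1,\dots,d$, be the roots of the minimal polynomial of $H$, repeated with their multiplicities and taken in any order. Thus $d\le n$, $\gamma_k>0$ and $\prod_k(H-\lambda_k)=0$. Define
\begin{equation}
B_k=(H-\lambda_k)(H-\lambda_k^*)^{-1},\qquad
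Z_k=(1-B_k)B_{k-1}\cdots B_1 .
\label{Zdef}
\end{equation}
The inverses exist because $\lambda_k^*$ lies in the upper half plane. These matrices are functions of $H$, so they commute and are symmetric. Since $B_d\cdots B_1=0$, the sum of the $Z_k$ telescopes to the unit matrix.

We first bound them. For any vector $x$,
\begin{equation}
\|(H-\lambda_k^*)x\|^2-\|(H-\lambda_k)x\|^2
=2\,{\rm Re}\left[(\lambda_k^*-\lambda_k)\,x^\dagger Hx\right]
=\gamma_k\,x^\dagger\Gamma x\ge0 .
\end{equation}
Hence $\|B_k\|\le1$, and
\begin{equation}
\|Z_k\|\le2
\label{norm}
\end{equation}
for all $n$, $M$ and $\Gamma$.

Next, let $b_k(w)=(w-\lambda_k^*)/(w-\lambda_k)$, which is a pure phase for real $w$. Expanding the products shows that
\begin{equation}
(w-\lambda_k)(H-\lambda_k^*)=(\lambda_k-\lambda_k^*)(w-H)+(w-\lambda_k^*)(H-\lambda_k).
\end{equation}
Divide by $(w-\lambda_k)(H-\lambda_k^*)(w-H)$ and use $1-B_k=(\lambda_k-\lambda_k^*)(H-\lambda_k^*)^{-1}$. The result is
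\begin{equation}
G=\frac{1-B_k}{w-\lambda_k}+b_kB_kG .
\end{equation}
We start with $k=1$, insert the identity with $k=2$ into the last term, and continue. After $d$ steps the remainder contains $B_d\cdots B_1=0$, so
\begin{equation}
G(w)=\sum_{k=1}^d\frac{Z_k}{\sqrt{\gamma_k}}\,f_k(w),\qquad
f_k(w)=\frac{\sqrt{\gamma_k}}{w-\lambda_k}\,b_1(w)\cdots b_{k-1}(w).
\label{expansion}
\end{equation}

Each $|f_k|^2$ is an ordinary Breit-Wigner shape with integral $2\pi$. For $k>l$ and real $w$,
\begin{equation}
f_l^*f_k=\frac{\sqrt{\gamma_k\gamma_l}\;b_{l+1}\cdots b_{k-1}}{(w-\lambda_k)(w-\lambda_l)} .
\end{equation}
This function has no pole in the upper half plane and falls as $w^{-2}$. Closing the contour there gives
\begin{equation}
\int\frac{dw}{2\pi}\,f_l^*f_k=\delta_{kl}.
\label{ortho}
\end{equation}
Combining (\ref{expansion}) and (\ref{ortho}), we obtain for every matrix $A$
\begin{equation}
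\boxed{\;\int\frac{dw}{2\pi}\left|\tr\frac{A}{w-H}\right|^2
=\sum_{k=1}^d\int\frac{dw}{2\pi}\left|\frac{\tr AZ_k}{w-\lambda_k}\right|^2
=\sum_{k=1}^d\frac{|\tr AZ_k|^2}{\gamma_k}.\;}
\label{main}
\end{equation}
Therefore, \emph{at every phase-space point and for every helicity, the narrow-width rate is an incoherent sum of $d$ Breit-Wigner rates with residue matrices of norm at most 2.} No diagonalizability was assumed. The derivation also holds if we use all $n$ eigenvalues of $H$, so in practice one need not decide whether two of them coincide.

The number $d$ cannot be reduced by any process-independent decomposition. Suppose that the left side of (\ref{main}) equals $\sum_{l=1}^L|\tr AZ'_l|^2$ for all $A=xy^T$, that is, for all production and decay couplings. Polarization in $x$ and in $y$ extends the equality to all $A$. The left side vanishes exactly when $\tr AH^j=0$ for all $j\ge0$. These are $d$ independent conditions, so it is a Hermitian form of rank $d$. The right side has rank at most $L$, and hence $L\ge d$.

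\subsection{The Algorithm}

A complex symmetric matrix has a Takagi factorization $Z_k=U_kD_kU_k^T$, where $U_k$ is unitary and $D_k$ is the diagonal matrix of singular values \cite{HJ}. With $W_k=U_kD_k^{1/2}$,
\begin{equation}
Z_k=W_kW_k^T,\qquad \|W_k\|\le\sqrt2 .
\end{equation}
In all vertices we substitute
\begin{equation}
\mathcal N_i\to(W_k)_{ij}\,\mathcal N'_j,\qquad
\overline{\mathcal N}_i\to(W_k)_{ij}\,\overline{\mathcal N'_j},
\label{subst}
\end{equation}
without complex conjugation. This is the substitution of Ref.~\cite{WQT} with $W_k$ in place of $V$, so the same kind of model file can be used. If all the $\mathcal N'_j$ are Majorana particles of mass $m_k$ and width $\gamma_k$, the generator inserts
\begin{equation}
(W_kW_k^T)_{ij}\frac{i(\slashed p+m_k)}{p^2-m_k^2+im_k\gamma_k}
\simeq\frac{i\Lambda^+(Z_k)_{ij}}{w-\lambda_k}
\end{equation}
between the original vertices. This produces the $k$th term of (\ref{main}). The algorithm is as follows.
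\begin{itemize}
\item Compute the $\lambda_k$, $Z_k$ and $W_k$ from $H$.
\item For each $k$, generate the resonant process with the couplings (\ref{subst}), the mass $m_k$ and the width $\gamma_k$.
\item Merge the samples in proportion to their cross sections $\sigma_k$.
\end{itemize}
The samples are added with positive weights, so nothing cancels between them. For two resonant lines, as in $Z'\to\mathcal N\mathcal N$, we apply (\ref{main}) to each invariant mass. One then includes a family of fields $\mathcal N'$ for each $k$ and generates each pair of families separately.

\subsection{The Accuracy}
\label{accuracy}

The pole positions are very sensitive to perturbations near an exceptional point, so we must check that our two approximations remain good there. Let $\delta=\max(\varsigma,\|H-m\|)$. Then $|\lambda_k-m|\le\delta$ and $\gamma_k\le2\delta$.

The first approximation was to drop $E$, that is, to replace $G(1-EG)^{-1}$ by $G$. Eqs.~(\ref{norm}) and (\ref{expansion}) give $\|G\|\le\sum_k2/|w-\lambda_k|$. Moreover,
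\begin{equation}
\varsigma+|w-m|\le2\delta+|w-\lambda_k|\le(1+4\delta/\gamma_k)\,|w-\lambda_k| .
\end{equation}
By (\ref{Edef}), the relative error of the propagator is thus
\begin{equation}
\|EG\|=O\Big(\frac{\varsigma}{m}\sum_k\frac{\delta}{\gamma_k}\Big),
\label{err1}
\end{equation}
which we require to be small.

The second approximation was the narrow-width limit. The cross section in a bin of $\Phi$ is $\sigma=\int dw\,Q_w(G,G)$, where the Hermitian form $Q_w$ contains the vertices and the phase space. Suppose that it has size $q$ and varies on a scale $w_0>2\delta$, in the sense that
\begin{equation}
|Q_w(X,Y)-Q_m(X,Y)|\le q\,\omega(w)\|X\|\|Y\|,\qquad \omega=\min(1,|w-m|/w_0).
\end{equation}
When (\ref{expansion}) is inserted, the diagonal terms are the $\sigma_k$. In the off-diagonal terms, (\ref{ortho}) allows us to replace $Q_w$ by $Q_w-Q_m$. For $|w-m|>2\delta$ we have $|f_k|^2\le8\delta/(w-m)^2$. Splitting the integral at that point gives
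\begin{equation}
\int\frac{dw}{2\pi}\,\omega|f_k|^2\le\epsilon\equiv
\frac{\delta}{w_0}\left[2+\frac8\pi\left(1+\ln\frac{w_0}{2\delta}\right)\right].
\end{equation}
The Cauchy-Schwarz inequality now yields
\begin{equation}
\Big|\sigma-\sum_k\sigma_k\Big|
\le2\pi q\,\epsilon\sum_{k\ne l}\frac{\|Z_k\|\|Z_l\|}{\sqrt{\gamma_k\gamma_l}}
\le(d-1)\,\epsilon\;q\!\int dw\,\tr G^\dagger G .
\label{err2}
\end{equation}
In the last step we used $\int dw\,\tr G^\dagger G=2\pi\sum_k\tr Z_k^\dagger Z_k/\gamma_k$. The factor after $\epsilon$ is the size of an unsuppressed resonant cross section. Neither (\ref{err1}) nor (\ref{err2}) contains an inverse eigenvalue difference, so both hold uniformly through exceptional points.

\section{Sterile Neutrino Oscillations, Flight Distances and Rates}

\subsection{The Flight Distance in a General Process}

The amplitude for decay at a macroscopic distance $L$ follows from the spatial Fourier transform of the propagator \cite{GS,WQT}. For matrices it reads
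\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\frac{e^{i\vec p\cdot\vec L}}{p_0^2-\vec p^{\,2}-H^2}
=-\frac{1}{4\pi L}\exp\Big(iL\sqrt{p_0^2-H^2}\Big).
\end{equation}
The scalar identity is holomorphic near each $\lambda_k$, so it also holds for Jordan blocks. Expanding the square root to first order in $H-m$ gives $e^{-iHt}$ up to a common phase. Here $t=mL/|\vec p\,|$ is the proper time, with $|\vec p\,|^2=p_0^2-m^2$. The joint distribution to be simulated is therefore
\begin{equation}
\frac{d\sigma}{d\Phi\,dt}\propto\sum_h\left|\tr A^he^{-iHt}\right|^2 .
\label{joint}
\end{equation}
Since $\int_0^\infty dt\,e^{iwt}e^{-iHt}=iG(w)$, Plancherel's theorem shows that its integral over $t$ is the rate (\ref{main}). It remains to draw $t$ for a given event.

Define a lower triangular $d\times d$ matrix $T$ and a vector $\psi(t)$ by
\begin{equation}
T_{kk}=\lambda_k,\qquad T_{kl}=-i\sqrt{\gamma_k\gamma_l}\ \ (k>l),\qquad
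\psi(t)=e^{-iTt}\psi(0),\qquad \psi_k(0)=\sqrt{\gamma_k}.
\end{equation}
From $1-b_l=i\gamma_l/(w-\lambda_l)$ we get $\sum_{l<k}i\sqrt{\gamma_l}f_l=1-b_1\cdots b_{k-1}$. This is the equation $(w-T)f=\psi(0)$, so $if$ is the Fourier transform of $\psi$. Eq.~(\ref{expansion}) becomes $e^{-iHt}=\sum_k\psi_k(t)Z_k/\sqrt{\gamma_k}$. The right side of (\ref{joint}) is then $\psi^\dagger\mathcal C\psi$, where
\begin{equation}
\mathcal C_{kl}(\Phi)=\sum_h\frac{(\tr A^hZ_k)^*\,\tr A^hZ_l}{\sqrt{\gamma_k\gamma_l}} .
\label{Cdef}
\end{equation}
Finally, $i(T-T^\dagger)=\psi(0)\psi(0)^\dagger$ implies $\psi\psi^\dagger=-\frac{d}{dt}\big(e^{-iTt}e^{iT^\dagger t}\big)$. The probability that the decay in the event $\Phi$ occurs later than $t$ is thus
\begin{equation}
P_>(t|\Phi)=\frac{\tr\big[\mathcal C(\Phi)\,e^{-iTt}e^{iT^\dagger t}\big]}{\tr\mathcal C(\Phi)} .
\label{survival}
\end{equation}

This function decreases from 1 to 0. As in the quantum-jump method \cite{jump}, we equate it to a uniform random number and solve for $t$, for example by bisection. Setting $L=|\vec p\,|t/m$ then reproduces (\ref{joint}) exactly. Sec.~\ref{tricks} explains how to obtain $\mathcal C$ from the generator.

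For prompt decays one may want the line shape instead of $L$. It is restored by keeping each merged event with probability $f^\dagger\mathcal Cf/(d\sum_k\mathcal C_{kk}|f_k|^2)$ and multiplying its weight by $d$. This probability is at most 1 by the Cauchy-Schwarz inequality.

\subsection{Standard Model Channels}

If both vertices come from the mixing term in (\ref{Lag}), a single sample suffices. With the light neutrino masses neglected, the SM conserves the three lepton flavors. The external particles of the production subprocess therefore select one of the six operators $J_\alpha,\overline J_\alpha$, and so do those of the decay. This remains true when charged and neutral currents interfere.

We call the two choices the tags $a$ and $b$, and define $(v_\alpha)_i=\Theta_{\alpha i}^*$ and $v_{\bar\alpha}=v_\alpha^*$. Production with an $\ell_\alpha^+$ or $\bar\nu_\alpha$ has $a=\alpha$. Decay to $\ell^-_\beta jj$ or $\nu_\beta jj$ has $b=\beta$. The matrix $A^h$ is $v_av_b^\dagger$ times the amplitude of one Majorana neutrino with unit mixing. For diagonal $H$ this is the factorization of Ref.~\cite{Tastet}. All model dependence of the rate is contained in
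\begin{equation}
I_{ba}=\int_0^\infty dt\,\big|v_b^\dagger e^{-iHt}v_a\big|^2
=\sum_k\frac{|v_b^\dagger Z_kv_a|^2}{\gamma_k}.
\label{Iba}
\end{equation}

We may thus generate one Majorana neutrino with mass $m$, width $\Gamma_0$ and all mixings equal to $\theta_0$. Each event receives the weight $\Gamma_0I_{ba}/\theta_0^4$. Its decay time follows from (\ref{survival}), with $\tr A^hZ_k$ replaced by $v_b^\dagger Z_kv_a$. The same sample serves every $n$, $H$ and $\Theta$ at the mass $m$. If the model file distinguishes $\nu$ from $\bar\nu$, the tags can be read from the event record even when a detector cannot measure them.

\subsection{Bounds on the Dilepton Rates}

The cross section of a channel $\ell_\alpha\ell_\beta jj$, integrated over all phase space and decay times, is $I_{ba}$ times the production cross section and the partial width at unit mixing. After these known factors are divided out, the charge-summed opposite-sign and same-sign rates are
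\begin{equation}
O_{\alpha\beta}=I_{\beta\alpha}+I_{\bar\beta\bar\alpha},\qquad
S_{\alpha\beta}=I_{\bar\beta\alpha}+I_{\beta\bar\alpha}.
\end{equation}

Set $U(t)=e^{-iHt}$ and $U(-t)=U(t)^*$ for $t\ge0$. Conjugating both tags is then equivalent to reversing $t$, because $|v_{\bar b}^\dagger U(t)v_{\bar a}|=|v_b^\dagger U(-t)v_a|$. The Fourier transform of $U$ over the whole real line is
\begin{equation}
\rho(w)=i(G-G^*)=i(G-G^\dagger)=G\,\Gamma\,G^\dagger ,
\end{equation}
where we used $G^T=G$. The first form shows that $\rho$ is real, and the last that it is positive semidefinite. It therefore has a real symmetric square root. With $x_\alpha(w)=\rho^{1/2}v_\alpha$, Plancherel's theorem gives
\begin{equation}
O_{\alpha\beta}=\int\frac{dw}{2\pi}\,|x_\beta^\dagger x_\alpha|^2,\qquad
S_{\alpha\beta}=\int\frac{dw}{2\pi}\,|x_\beta^Tx_\alpha|^2 .
\label{OS}
\end{equation}

Write $x_\alpha x_\alpha^\dagger=X_\alpha+iY_\alpha$, with $X_\alpha$ real symmetric and $Y_\alpha$ real antisymmetric. Then
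\begin{equation}
O_{\alpha\beta}+S_{\alpha\beta}=2\int\frac{dw}{2\pi}\tr X_\alpha X_\beta,\qquad
O_{\alpha\beta}-S_{\alpha\beta}=2\int\frac{dw}{2\pi}\tr Y_\alpha^TY_\beta .
\end{equation}
The second expression is a Gram matrix, so $O-S$ is positive semidefinite in flavor space.

For the first expression, let $c_\alpha=x_\alpha^\dagger x_\alpha$ and $s_\alpha=|x_\alpha^Tx_\alpha|$. Rephase $x_\alpha$ so that $x_\alpha^Tx_\alpha\ge0$. Its real and imaginary parts are then orthogonal, and the eigenvalues of $X_\alpha$ are $(c_\alpha\pm s_\alpha)/2$ apart from zeros. Von Neumann's inequality \cite{HJ} bounds the trace of a product of two positive matrices by the sum of the products of their ordered eigenvalues. Hence $2\tr X_\alpha X_\beta\le c_\alpha c_\beta+s_\alpha s_\beta$. We integrate this and apply the Cauchy-Schwarz inequality to each term. Together with $O-S\ge0$, this gives
\begin{eqnarray}
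S_{\alpha\alpha}&\le&O_{\alpha\alpha},\label{boundA}\\
(O_{\alpha\beta}-S_{\alpha\beta})^2&\le&(O_{\alpha\alpha}-S_{\alpha\alpha})(O_{\beta\beta}-S_{\beta\beta}),\label{boundB}\\
O_{\alpha\beta}+S_{\alpha\beta}&\le&\sqrt{O_{\alpha\alpha}O_{\beta\beta}}+\sqrt{S_{\alpha\alpha}S_{\beta\beta}}.\label{boundC}
\end{eqnarray}
\emph{These bounds hold for any number of states, with arbitrary mixings, CP phases and crossing widths.} For example, $S_{\mu\mu}=O_{\mu\mu}$ forces $S_{e\mu}=O_{e\mu}$.

For two flavors there are no further restrictions. Consider an exactly degenerate block of states with width matrix $\gamma$ times the unit matrix. It contributes $|x_\beta^\dagger x_\alpha|^2$ to $O_{\alpha\beta}$ and $|x_\beta^Tx_\alpha|^2$ to $S_{\alpha\beta}$, now with the constant vectors $x_\alpha=(2/\gamma)^{1/4}v_\alpha$. Different blocks add incoherently when their mass differences are much larger than $\gamma$. For small enough mixings the required width matrix can be arranged, since each dark fermion adds an arbitrary real positive matrix of rank one to $\Gamma$. Up to normalization, the limiting rates of these models therefore form a convex cone.

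Now prescribe $O_{\alpha\alpha}=c_\alpha^2$ and $S_{\alpha\alpha}=s_\alpha^2$, with $0\le s_\alpha\le c_\alpha$ and $\alpha=e,\mu$. Let $P=O_{e\mu}+S_{e\mu}$ and $D=O_{e\mu}-S_{e\mu}$. Nonnegativity of the rates and (\ref{boundB}), (\ref{boundC}) define the polygon
\begin{equation}
|D|\le P\le P_0=c_ec_\mu+s_es_\mu,\qquad
|D|\le D_0=\sqrt{(c_e^2-s_e^2)(c_\mu^2-s_\mu^2)} .
\end{equation}
By convexity it suffices to reach its corners.
\begin{itemize}
\item $(P,D)=(P_0,D_0)$ is given by one pair with $x_\alpha=(\sqrt{c_\alpha+s_\alpha},\,i\sqrt{c_\alpha-s_\alpha})^T/\sqrt2$.
\item $(0,0)$ is given by the same two vectors placed in two different pairs.
\item $(D_0,D_0)$ is given by one pair with $x_\alpha=(c_\alpha^2-s_\alpha^2)^{1/4}(1,i)^T/\sqrt2$ and two separate single states. Each single state couples to one flavor, with $x_\alpha=\sqrt{s_\alpha}$.
\item The remaining two corners follow from $x_\mu\to x_\mu^*$, which reverses the sign of $D$.
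\end{itemize}
Thus \emph{any six nonnegative rates obeying (\ref{boundA})--(\ref{boundC}) can be approached arbitrarily closely, up to a common normalization.} This converse refers to the class (\ref{Lag}), with no light neutrino data imposed.

We can also separate the two charges of one flavor. The symmetry of $H$ gives $I_{\alpha\alpha}=I_{\bar\alpha\bar\alpha}$. Let $R_+=I_{\bar\alpha\alpha}/I_{\alpha\alpha}$ and $R_-=I_{\alpha\bar\alpha}/I_{\alpha\alpha}$ be the LNV to LNC ratios in $W^+$ and $W^-$ events, and let $\kappa$ be the $W^+$ fraction of the production. Then (\ref{boundA}) becomes
\begin{equation}
R_++R_-\le2,\qquad R_{ll}=\kappa R_++(1-\kappa)R_-\le2\max(\kappa,1-\kappa).
\label{triangle}
\end{equation}
Sec.~\ref{examples} shows that both bounds are sharp.

\section{Numerical Tricks}
\label{tricks}

\subsection{Crossing Widths}

For a real unit vector $x$, the number $\Gamma[x]=x^T\Gamma x$ is the ordinary width of a single Majorana particle with couplings $\Theta_{\alpha i}x_i$, $y_ix_i$ and $y_{5i}x_i$. With the basis vectors $e_i$,
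\begin{equation}
\Gamma_{ij}=\Gamma\big[(e_i+e_j)/\sqrt2\big]-\tfrac12\big(\Gamma[e_i]+\Gamma[e_j]\big),\qquad i\ne j .
\end{equation}
The standard width calculator therefore gives the whole matrix. The auxiliary particles and scattering processes of Ref.~\cite{WQT} are not needed.

\subsection{Rescaling}

Each run has only one pole, and its narrow-width cross section is inversely proportional to the width. We may therefore perform every run with the mass $m$ and a convenient width $\Gamma_0\ll m$, keep $W_k$ fixed, and multiply the cross section by $\Gamma_0/\gamma_k$. The generator never has to resolve the physical splittings or widths, whatever their hierarchy. The $Z_k$ are invariant under a real shift of $H$, so they should be computed from $H-m$ to avoid rounding errors.

\subsection{The Matrix $\mathcal C$}

For any symmetric $Z=WW^T$, the squared matrix element with the couplings $W$ and a fixed mass and width is proportional to $F(Z)=\sum_h|\tr A^hZ|^2$. Standard reweighting tools evaluate it on stored events \cite{reweight}. The definition (\ref{Cdef}) gives $\gamma_k\mathcal C_{kk}=F(Z_k)$ and
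\begin{equation}
2\sqrt{\gamma_k\gamma_l}\;\mathcal C_{kl}=F(Z_k+Z_l)-iF(Z_k+iZ_l)-(1-i)\left[F(Z_k)+F(Z_l)\right].
\end{equation}
Thus $d^2$ parameter cards determine $\mathcal C$, without any change to the propagators in the code.

\section{Examples of Analytic Results}
\label{examples}

We return to the model of Ref.~\cite{WQT}, with $v\equiv v_\mu=\theta(1,i)^T/\sqrt2$, $y_5=0$ and $y\propto(\cos\frac\varphi2,\sin\frac\varphi2)^T$. The SM width matrix is $\Gamma_{\rm SM}$ times the unit matrix, and the dark one is $2g\,yy^T/|y|^2$. With $\bar\Gamma=\Gamma_{\rm SM}+g$, the mass splitting $\Delta$ and the Pauli matrices $\sigma_{1,3}$,
\begin{equation}
H=m-\frac i2\bar\Gamma+K,\qquad
K=\frac\Delta2\sigma_3-\frac{ig}2(\sigma_3\cos\varphi+\sigma_1\sin\varphi).
\end{equation}
We have $K^2=\Omega^2/4$, where $\Omega^2=\Delta^2-g^2-2i\Delta g\cos\varphi$. The poles are $\lambda_{1,2}=m-i\bar\Gamma/2\pm\Omega/2$, with widths $\gamma_{1,2}=\bar\Gamma\mp{\rm Im}\,\Omega$. Using $(H-\lambda_1)(H-\lambda_2)=0$ in (\ref{Zdef}),
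\begin{equation}
Z_2=\frac{\lambda_1-H}{\lambda_1^*-\lambda_2}=\frac{\Omega/2-K}{{\rm Re}\,\Omega+i\bar\Gamma},\qquad Z_1=1-Z_2 .
\end{equation}
Diagonalization gives the residue $(\lambda_1-H)/(\lambda_1-\lambda_2)$ instead. Its denominator can vanish, whereas ours has modulus at least $\bar\Gamma$.

The matrix elements we need are $v^Tv=v^\dagger Kv=0$, $v^TKv=\theta^2(\Delta-ige^{i\varphi})/2$ and $v^\dagger Kv^*=\theta^2(\Delta-ige^{-i\varphi})/2$. Eq.~(\ref{Iba}) then gives
\begin{eqnarray}
I_{\mu\mu}&=&\frac{\theta^4\,\bar\Gamma\,(2\bar\Gamma^2+\Delta^2-g^2)}
{2\left[\bar\Gamma^2(\bar\Gamma^2+\Delta^2-g^2)-\Delta^2g^2\cos^2\varphi\right]},\\
R_\pm&=&\frac{\Delta^2+g^2\pm2\Delta g\sin\varphi}{2\bar\Gamma^2+\Delta^2-g^2}.
\label{Rpm}
\end{eqnarray}
As a check, (\ref{Rpm}) is the known time-integrated ratio for neutral mesons \cite{PT}, and for $g=0$ it reduces to the formula in the Introduction.

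This model already fills the region allowed by (\ref{triangle}). Given $R_\pm\ge0$ with $R_++R_-<2$, choose in a common unit
\begin{equation}
\Delta=\sqrt{R_+}+\sqrt{R_-},\qquad g=\big|\sqrt{R_+}-\sqrt{R_-}\big|,\qquad
\bar\Gamma^2=2\big(1-\sqrt{R_+R_-}\big),
\end{equation}
and take $\varphi=\pm\pi/2$ with the sign of $R_+-R_-$. Then (\ref{Rpm}) returns the given values. Also $\bar\Gamma^2-g^2=2-R_+-R_->0$, so $\Gamma_{\rm SM}>0$ as required.

The benchmarks of Ref.~\cite{WQT} take $y_{\chi D}\propto1+i$, which means $|y_1|=|y_2|$ or $\varphi=\pm\pi/2$. We choose the upper sign; the other one exchanges $R_+$ and $R_-$. Their parameter $R_{\rm DM/SM}$ is $r=g/\Delta$. For $\Gamma_{\rm SM}\ll\Delta$, Eq.~(\ref{Rpm}) becomes $R_\pm=(1\pm r)^2/(1+r^2)$, which gives
\begin{center}
\begin{tabular}{c|cccc}
$r$ & $0.1$ & $0.5$ & $1$ & $5$\\ \hline
$R_+$ & $1.20$ & $1.80$ & $2$ & $1.38$\\
$R_-$ & $0.80$ & $0.20$ & $0$ & $0.62$
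\end{tabular}
\end{center}
The charge average equals 1 for every $r$. In this limit, a deviation of the inclusive $R_{ll}$ from 1 is therefore a CP-violating effect, visible only because $\kappa\ne1/2$.

At $r=1$ we have $\Omega=0$ but $K\ne0$, so $H$ cannot be diagonalized. Our two runs both have mass $m$ and width $\bar\Gamma$, with $Z_1=1-iK/\bar\Gamma$ and $Z_2=iK/\bar\Gamma$. Since $K^2=0$, suitable couplings are
\begin{equation}
W_1=1-\frac{i\Delta}{4\bar\Gamma}\begin{pmatrix}1&-i\\-i&-1\end{pmatrix},\qquad
W_2=\sqrt{\frac{i\Delta}{2\bar\Gamma}}\begin{pmatrix}1&0\\-i&0\end{pmatrix}.
\end{equation}
Each run contributes $\theta^4\Delta^2/\bar\Gamma^3$ to the $\mu^+\mu^+$ rate $I_{\bar\mu\mu}$.

We can verify this directly from $e^{-iKt}=1-iKt$. In units of $\theta^4$, the time distributions are $e^{-\bar\Gamma t}$ for $\mu^+\mu^-$, $\Delta^2t^2e^{-\bar\Gamma t}$ for $\mu^+\mu^+$, and zero for $\mu^-\mu^-$. The second integrates to $2\Delta^2/\bar\Gamma^3$, which is the sum of the two runs.

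\section{Summary and Future Prospects}

We have shown that $n$ nearly degenerate sterile neutrinos with arbitrary crossing widths can be simulated by at most $n$ non-interfering runs of an unmodified generator. The couplings stay bounded, the error estimates hold through exceptional points, and no process-independent decomposition has fewer terms. The flight distance follows from (\ref{survival}) in any channel. For SM channels, one reweighted sample covers all models at a given mass. The inclusive dilepton rates obey (\ref{boundA})--(\ref{boundC}), and these conditions are complete for two flavors. A measured violation could not be explained by adding more states or dark decays to (\ref{Lag}).

We have not treated wave-packet decoherence \cite{damping} or a dark threshold inside the resonance region. The bounds refer to all decay times, so data from a finite decay volume must first be corrected for acceptance. It also remains to find the complete set of inequalities for three flavors, and to test the algorithm in a full collider simulation.

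\end{document}
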